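\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\begin{center}
\Large\textbf{Integrated supOU processes:\\ functional limits, domains of attraction and critical cases}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract:} We give a necessary and sufficient condition for an integrated supOU process to have a scaling limit, assuming only that the process exists, and we identify all the limits. Convergence always holds in Skorokhod's $M_1$ topology, and it already follows from convergence at the three times $1,2,3$. The underlying compactness theorem applies to arbitrary sequences of integrated mixed moving averages with nonnegative kernels. For regularly varying tails with infinite variance we settle all the critical cases. In these cases a logarithm may enter the normalization, the limit may be a sum of two stable processes with different indices, or no limit may exist.

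\section{Introduction}\label{sec1}

Let $\pi$ be a probability measure on $(0,\infty)$ and let
\[
\kappa(\zeta)=i\zeta a-\frac{\zeta^2}{2}b+\int_\R\big(e^{i\zeta x}-1-i\zeta x\1_{[-1,1]}(x)\big)\mu(dx)
\]
be the cumulant function of an infinitely divisible law. Take a L\'evy basis $\Lambda$ on $(0,\infty)\times\R$ with $\log\E e^{i\zeta\Lambda(B)}=(\pi\times Leb)(B)\kappa(\zeta)$. The \textit{supOU process} with characteristic quadruple $(a,b,\mu,\pi)$, introduced by Barndorff-Nielsen \cite{BN}, and the \textit{integrated supOU process} are
\[
X(t)=\int_0^\infty\int_{-\infty}^{\xi t}e^{-\xi t+s}\Lambda(d\xi,ds),\qquad X^*(t)=\int_0^tX(u)du .
\]
We call $Y$ a \textit{scaling limit} of $X^*$ if $Y(1)$ is nondegenerate and, for some $A_T>0$ and $c_T\in\R$, the finite dimensional distributions of
\begin{equation}\label{YT}
Y_T(t)=\frac{X^*(Tt)-c_Tt}{A_T},\qquad t\ge0,
\end{equation}
converge to those of $Y$ as $T\to\infty$.

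Grahovac, Leonenko and Taqqu found scaling limits for finite variance in \cite{GLT19} and for infinite variance in \cite{GLT20}. The results of \cite{GLT20} involve three exponents: $\alpha$ for $\pi$ at zero, $\beta$ for $\mu$ at zero and $\gamma$ for $\mu$ at infinity. The limit is a stable L\'evy process, fractional Brownian motion, or a stable process $Z_{\alpha,\beta}$ that goes back to \cite{PS}. Grahovac and Miki\'c \cite{GM} recently extended these theorems to mixed moving averages and weakened their hypotheses. They also showed that in the region $\beta>1+\alpha$, $\beta/(\beta-\alpha)<\gamma<1+\alpha$ the limit is $Z_{\alpha,\beta}$, which corrects \cite[Theorem 3.1(I)]{GLT20}.

These results give sufficient conditions. They rest on regular variation or moment assumptions, with strict inequalities between the exponents. Functional convergence was proved in \cite{GLT19} for two continuous limits under finite variance, and $M_1$ convergence to the stable L\'evy limit was raised there as a possibility. The theorems of \cite{GLT20,GM} concern finite dimensional distributions only.

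We prove the following.
\begin{itemize}
\item Any sequence of integrated supOU processes that is tight at one time is tight in the $M_1$ topology (Theorem \ref{thm:M1}). This answers the question from \cite{GLT19}. The same theorem gives functional versions of all the limit theorems of \cite{GM}.
\item An explicit condition on $(b,\mu,\pi)$ is necessary and sufficient for the existence of a scaling limit, and it identifies the limit. Convergence at the times $1,2,3$ implies functional convergence (Theorem \ref{thm:main}).
\item Under the hypotheses of \cite{GLT20}, somewhat weakened, we determine what happens for every value of $(\alpha,\beta,\gamma)$ (Theorem \ref{thm:rv}).
\end{itemize}

The link between positive dependence and $M_1$ convergence is due to Avram and Taqqu \cite{AT} for moving averages. Louhichi and Rio \cite{LR} proved that for a stationary associated sequence, finite dimensional convergence of the partial sums to a stable L\'evy process implies $M_1$ convergence. Theorem \ref{thm:M1} is in the same spirit, but it allows triangular arrays and assumes nothing about the limit. Our criterion for attraction is modeled on the classical comparison of tails with truncated variances \cite[Chapter XVII]{Feller}, and self-similarity enters as in Lamperti \cite{Lam}.

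Section \ref{sec2} fixes the notation. The theorems are stated in Section \ref{sec3}, illustrated in Section \ref{sec4} and proved in Section \ref{sec5}.

\section{Basic assumptions}\label{sec2}

\subsection{Preliminaries}

All cumulant functions below belong to infinitely divisible laws. If $\chi$ has Gaussian variance $b_\chi$ and L\'evy measure $\mu_\chi$, put for $z>0$
\[
M^\pm_\chi(z)=\mu_\chi(\{x:\pm x>z\}),\qquad
h_\chi(z)=\frac{b_\chi}{z^2}+\int_\R\Big(1\wedge\frac{x^2}{z^2}\Big)\mu_\chi(dx).
\]
Omitting a superscript $\pm$ means summing over both signs, so that $M_\chi=M_\chi^++M_\chi^-$. We call $h_\chi$ the \textit{Pruitt function}; it is the function of \cite{Pru} without its drift term. It is continuous and decreases to $0$, and $M_\chi\le h_\chi$. Moreover
\begin{equation}\label{ode}
z^2h_\chi(z)=b_\chi+2\int_0^zuM_\chi(u)du,\qquad zh_\chi'(z)=-2\big(h_\chi(z)-M_\chi(z)\big)\ \text{ a.e.}
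\end{equation}
In particular $z^2h_\chi(z)$ is nondecreasing. A nondegenerate $\chi$ is $p$-stable, $0<p\le2$, exactly when $h_\chi$ and $M^\pm_\chi$ are multiples of $z^{-p}$. In that case $M_\chi=(1-p/2)h_\chi$.

We write $\chi_n\Rightarrow\chi$ if $\chi_n(\zeta)-ic_n\zeta\to\chi(\zeta)$ locally uniformly for some real $c_n$. The classical convergence criterion \cite[Theorem 8.7]{Sato} gives two facts.
\begin{enumerate}[(F1)]
\item $\chi_n\Rightarrow\chi$ if and only if $h_{\chi_n}\to h_\chi$ pointwise and $M_{\chi_n}^\pm\to M_\chi^\pm$ at continuity points.
\item The laws with cumulant functions $\chi_n$ can be shifted into a tight sequence if and only if $\sup_nh_{\chi_n}(z)\to0$ as $z\to\infty$.
\end{enumerate}

Let $\bar\chi(\zeta)=\int_0^1\chi(u\zeta)du/u$ when $\mu_\chi$ has a logarithmic moment at infinity. Its Pruitt function is $\bar h_\chi(z)=\int_1^\infty h_\chi(uz)du/u$, and
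\begin{equation}\label{hbar}
h_\chi(z)\le2\bar h_\chi(z),\qquad \bar h_\chi(z)\le\bar h_\chi(uz)+h_\chi(z)\log u,\quad u\ge1 .
\end{equation}
For $\chi=\kappa$ we drop the subscript. The cumulant function of $X(0)$ is $\bar\kappa$.

\subsection{The standing assumption}

Throughout, $(b,\mu)\ne(0,0)$ and
\begin{equation}\label{standing}
\int_{|x|>1}\log|x|\,\mu(dx)<\infty,\qquad\int_0^\infty\int_{|x|>1}(\xi\wedge|x|)\,\mu(dx)\pi(d\xi)<\infty .
\end{equation}
The first condition is the usual one for the existence of $X$. The second holds if and only if $X$ has locally integrable paths (Lemma \ref{lem:exist}). Thus \eqref{standing} only says that $X^*$ is defined.

\subsection{Slow and fast components}

On $[0,T]$, the components of $X$ with $\xi\le1/T$ vary slowly, while the integral of those with $\xi\gg1/T$ resembles a L\'evy process. We measure the two groups on the spatial scale $A$ by
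\begin{gather*}
S(T,A)=\pi\big((0,1/T]\big)\,\bar h(A/T),\\
F(T,A)=T\int_{(1/T,\infty)}\xi\,h(A\xi)\,\pi(d\xi),\qquad
R^\pm(T,A)=T\int_{(1/T,\infty)}\xi\,M^\pm(A\xi)\,\pi(d\xi).
\end{gather*}
These are finite by \eqref{standing}. As a function of $A$, the sum $S+F$ is continuous and decreases to $0$, and $F(T,1)\to\infty$ as $T\to\infty$. For large $T$ we can therefore define
\[
a_T=\max\{A>0:\ S(T,A)+F(T,A)=1\}.
\]

\subsection{Behavior at the origin}

The next two conditions are not standing assumptions. They appear in the criterion. The first is that
\begin{equation}\label{rvpi}
\pi\big((0,x]\big)\sim\ell(1/x)x^\alpha,\qquad x\to0,
\end{equation}
for some $\alpha\ge0$ and some slowly varying $\ell$. The second is that
\begin{equation}\label{rvmu}
w^\pm=\lim_{x\to0}\frac{M^\pm(x)}{h(x)}\ \text{ exist and }\ \beta:=2(1-w^+-w^-)>0 .
\end{equation}
By \eqref{ode} and Karamata's theorem, \eqref{rvmu} implies that $h$ is regularly varying at zero with index $-\beta$ and that $\bar h\sim h/\beta$ there. It expresses attraction to a $\beta$-stable law at small times (see \cite{MM} for that theory). It holds with $\beta=2$ if $b>0$.

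\subsection{The limit processes}

We write $L_p$ for a $p$-stable L\'evy process, so that $L_2$ is a Brownian motion. Let $\chi$ be a $\beta$-stable cumulant function. For $0<\alpha<\beta-1$, take $\chi$ with mean zero and set
\[
Z_{\alpha,\beta}(t)=\int_0^\infty\int_\R\frac{e^{-r(-s)_+}-e^{-r(t-s)_+}}{r}\,\Lambda_\chi(dr,ds),
\]
where the L\'evy basis $\Lambda_\chi$ has cumulant function $\chi$ and control measure $\alpha r^\alpha dr\,ds$. This is the process of \cite{PS,GLT19,GLT20}. For $\beta=2$ it is a fractional Brownian motion with index $1-\alpha/2$. For $\alpha=0$ and any $\beta\in(0,2]$ we set $Z_{0,\beta}(t)=tZ_{0,\beta}(1)$, where $Z_{0,\beta}(1)$ has the $\beta$-stable cumulant function $\bar\chi$. In both cases we say that $Z_{\alpha,\beta}$ is \textit{built from} $\chi$. We put
\[
\vartheta=\frac{\alpha\beta}{\beta-1-\alpha}\ \text{ if }\alpha>0,\qquad\vartheta=0\ \text{ if }\alpha=0 .
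\]

\section{Main results}\label{sec3}

Call $Y$ a \textit{monotone mixture} if it has continuous paths and stationary increments, and $Y(t)=\int f_t\,d\Lambda'-ct$. Here $c\in\R$, $\Lambda'$ is a L\'evy basis on some space, $f_0=0$, and $f_t(v)$ is continuous and nondecreasing in $t$ for every $v$. The processes \eqref{YT} are monotone mixtures, as are the rescaled integrated mixed moving averages of \cite{GM}. Tightness and convergence ``in $M_1$'' refer to $D[0,t]$ with the $M_1$ topology, for every $t>0$.

\begin{theorem}\label{thm:M1}
Let $Y_n$ be monotone mixtures such that $\{Y_n(1)\}$ is tight. Then $\{Y_n\}$ is tight in $M_1$, and
\begin{equation}\label{equi}
\lim_{\delta\to0}\sup_n\PP(|Y_n(\delta)|>\eta)=0\quad\text{for all }\eta>0 .
\end{equation}
Every subsequence has a further subsequence whose finite dimensional distributions converge, and convergence of finite dimensional distributions implies convergence in $M_1$.
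\end{theorem}

The next theorem covers finite and infinite variance alike.

\begin{theorem}\label{thm:main}
For a supOU process satisfying \eqref{standing}, the following are equivalent.
\begin{enumerate}[(a)]
\item For some $A_T$ and $c_T$, the vector $(Y_T(1),Y_T(2),Y_T(3))$ converges in distribution, and the first coordinate of the limit is nondegenerate.
\item $X^*$ has a scaling limit.
\item The three limits
\[
\sigma=\lim_{T\to\infty}S(T,a_T),\qquad d^\pm=\lim_{T\to\infty}R^\pm(T,a_T)
\]
exist, and either
\begin{itemize}
\item[(c1)] $\sigma=0$ and $d^++d^-<1$, or
\item[(c2)] $\sigma>0$ and \eqref{rvpi} and \eqref{rvmu} hold.
\end{itemize}
\end{enumerate}
For any $A_T,c_T$ as in (a), $Y_T$ converges in finite dimensional distributions and in $M_1$, and $A_T/a_T$ has a finite positive limit. One may take $A_T=a_T$ and let $c_T$ be a median of $X^*(T)$. Up to a linear drift, the limit is then as follows, where $\psi$ is the cumulant function of $L_p(1)$.
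\begin{enumerate}[(I)]
\item Under (c1) it is $L_p$ with $p=2(1-d^+-d^-)$, $h_\psi(1)=1$ and $M_\psi^\pm(1)=d^\pm$.
\item Under (c2), necessarily $\alpha=0$ or $\beta>1+\alpha$, and the limit is the independent sum
\[
Z_{\alpha,\beta}+L_p,\qquad p=\frac{\beta}{\beta-\alpha}.
\]
Here $Z_{\alpha,\beta}$ is built from the $\beta$-stable $\chi$ with $h_\chi(1)=\sigma\beta$ and $M^\pm_\chi(1)=\sigma\beta w^\pm$, and
\begin{equation}\label{psi}
h_\psi(1)=1-\sigma(1+\vartheta),\qquad M^\pm_\psi(1)=d^\pm-\sigma\vartheta w^\pm .
\end{equation}
The term $L_p$ is absent if $h_\psi(1)=0$.
\end{enumerate}
Every $L_p$, every $Z_{\alpha,\beta}$ and every independent sum $Z_{\alpha,\beta}+L_{\beta/(\beta-\alpha)}$ is a scaling limit of some integrated supOU process.
\end{theorem}

If the limit is continuous, $M_1$ convergence is the same as convergence in $C[0,t]$. Otherwise $J_1$ convergence is impossible, because $Y_T$ is continuous. The time $3$ cannot be dropped from (a); see Subsection \ref{ex:two}.

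\begin{remark}\label{rem:use}
One need not compute $a_T$. Suppose that $S,F,R^\pm$, evaluated at $(T,A_Tz)$, converge for every $z>0$ to continuous functions of $z$, and that the limit of $S+F$ decreases strictly from $\infty$ to $0$. By monotonicity, $a_T/A_T$ tends to the point $z_0$ where this limit equals $1$, and $\sigma,d^\pm$ are the values at $z_0$. We use two instances.
\begin{itemize}
\item If the limits are $0,h_\psi,M^\pm_\psi$ with $\psi$ stable, then the scaling limit under $A_T$ is the L\'evy process with cumulant function $\psi$.
\item If \eqref{rvpi} and \eqref{rvmu} hold and the limits are $\bar h_\chi,\vartheta\bar h_\chi,\vartheta w^\pm\bar h_\chi$, where $\chi$ is $\beta$-stable and $M_\chi^\pm=w^\pm h_\chi$, then it is $Z_{\alpha,\beta}$ built from $\chi$.
\end{itemize}
\end{remark}

\begin{remark}
The function $a_T$ is regularly varying with index $1/p$. Comparing $Y_T(\lambda)$ with $Y_{\lambda T}(1)$ shows that $(c_{\lambda T}-\lambda c_T)/a_T$ converges for each $\lambda>0$. By de Haan's theory \cite[Section 3.2]{BGT}, applied to $c_T/T$, one may therefore take $c_T=0$ if $p<1$, and $c_T=cT$ for a constant $c$ if $p>1$. In the second case $X^*(T)/T\to c$ in probability, so $c=\E X(0)$ whenever the mean exists. These are the centerings of \cite{GLT20}.
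\end{remark}

We now turn to the setting of \cite{GLT20}. Assume that
\begin{equation}\label{tails}
M^\pm(x)\sim q^\pm k(x)x^{-\gamma},\quad x\to\infty,\qquad\int_1^\infty\xi^{1-\gamma+\varepsilon}\pi(d\xi)<\infty,
\end{equation}
where $0<\gamma<2$, $q^++q^->0$, $k$ is slowly varying and $\varepsilon>0$. Assume also that
\begin{equation}\label{small}
b>0\text{ and }\beta=2,\qquad\text{or}\qquad b=0\text{ and }M^\pm(x)\sim c^\pm x^{-\beta},\ x\to0,
\end{equation}
where in the second case $0\le\beta<2$ and $c^++c^->0$. Unlike \cite{GLT20}, we need neither a density nor a finite mean for $\pi$, and no symmetry when $\gamma=1$.

Write $L_p[u^\pm]$ for the $p$-stable L\'evy process with L\'evy tails $u^\pm z^{-p}$, and put $L_\gamma=L_\gamma[q^\pm\int\xi^{1-\gamma}\pi(d\xi)]$. Let $Z_{\alpha,\beta}$ be built from the stable $\chi$ with variance $b$ if $b>0$, and with L\'evy tails $c^\pm z^{-\beta}$ if $b=0$. Choose $U_T,V_T\to\infty$ and $B_T$ with
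\[
Tk(U_T)U_T^{-\gamma}\to1,\qquad T\ell(V_T)V_T^{-1-\alpha}\to1,\qquad B_T=T^{1-\alpha/\beta}\ell(T)^{1/\beta}.
\]
For $\beta=0$ we read $1-\alpha/\beta$ as $-\infty$, and $B_T$ is not needed.

\begin{theorem}\label{thm:rv}
Assume \eqref{rvpi} with $\alpha>0$, \eqref{tails} and \eqref{small}. Exactly one of the following cases occurs. All limits hold in $M_1$, with suitable $c_T$.
\begin{enumerate}[(I)]
\item $\gamma<1+\alpha$ and $1/\gamma>1-\alpha/\beta$. With $A_T=U_T$ the limit is $L_\gamma$.
\item $\beta<1+\alpha<\gamma$. With $A_T=V_T$ the limit is $L_{1+\alpha}\big[\frac{\alpha}{1+\alpha}\int_{\pm x>0}|x|^{1+\alpha}\mu(dx)\big]$.
\item $\beta>1+\alpha$ and $1/\gamma<1-\alpha/\beta$. With $A_T=B_T$ the limit is $Z_{\alpha,\beta}$.
\item $\beta>1+\alpha$ and $1/\gamma=1-\alpha/\beta$. A scaling limit exists if and only if $U_T/(U_T+B_T)$ converges to some $\theta\in[0,1]$. With $A_T=U_T+B_T$ it is the independent sum $\theta L_\gamma+(1-\theta)Z_{\alpha,\beta}$.
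\item $\beta\le1+\alpha\le\gamma$, with at least one equality. A scaling limit exists if and only if $R^+(T,a_T)$ converges, and it is then a $(1+\alpha)$-stable L\'evy process. The limit exists if $\gamma>1+\alpha$, or if $\mu$ is symmetric or one-sided. It also exists if $k$ and $\ell$ are constant, and then $A_T=(T\log T)^{1/(1+\alpha)}$ gives
\[
L_{1+\alpha}\Big[\frac{\alpha\ell}{1+\alpha}\big(kq^\pm\1_{\{\gamma=1+\alpha\}}+\alpha c^\pm\1_{\{\beta=1+\alpha\}}\big)\Big].
\]
\end{enumerate}
\end{theorem}

Parts (I)--(III) are functional versions of the theorems in \cite{GLT20,GM}. Parts (IV) and (V) cover the boundaries between them.

\section{Examples}\label{sec4}

\subsection{Stable background driving process}

Let $\kappa$ be $\gamma$-stable with $M^\pm(x)=c^\pm x^{-\gamma}$, $1<\gamma<2$, and let $\pi$ be the Gamma law with shape $\alpha=\gamma-1$ and scale $1$. Then $\ell=1/\Gamma(\alpha+1)$. By Theorem \ref{thm:rv}(V), the limit under $(T\log T)^{1/\gamma}$ is $L_\gamma[c^\pm/\Gamma(\alpha)]$.

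\subsection{Regular variation without a limit}

Let $\pi(d\xi)=\alpha\xi^{\alpha-1}d\xi$ on $(0,1)$ and $k(x)=2+\sin\log\log x$. In case (IV) the ratio $U_T/B_T$ oscillates, so there is no scaling limit.

The same can happen when $\beta=\gamma=1+\alpha$. Take $q^+=c^-=1$ and $q^-=c^+=0$. By \eqref{big} and \eqref{crit} below, $R^+(T,a_T)/R^-(T,a_T)$ is asymptotic to $(\alpha\log a_T)^{-1}\int_e^{a_T}k(x)dx/x$, which oscillates.

\subsection{A limit without regular variation}

Let $0<\gamma<2$, $b=0$, $\mu=\sum_{j\ge1}2^{-j\gamma}\delta_{2^j}$ and $\pi(d\xi)=C\xi^{\gamma-2}d\xi$ on $[1,2]$. The image of $\xi\pi(d\xi)\mu(dx)$ under $y=x/\xi$ is $Cy^{-\gamma-1}dy$ on $(1,\infty)$. Hence $S=R^-=0$ and $R^+(T,A)=CTA^{-\gamma}/\gamma$ for $T,A>1$. By \eqref{ode} and Remark \ref{rem:use}, $A_T=T^{1/\gamma}$ gives a $\gamma$-stable L\'evy limit.

The L\'evy tail of $X(0)$ is $\sum_j2^{-j\gamma}\log_+(2^j/x)$. For $x\ge1$ this is $x^{-\gamma}$ times a nonconstant periodic function of $\log x$. So $X(0)$ lies in no domain of attraction. Cancellations of this kind are studied in \cite{JMRS}.

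\subsection{A random line plus a Cauchy process}\label{ex:line}

Let $\pi((0,1/T])=1/\log\log T$ for large $T$, and assume \eqref{small} with $\beta\in(0,2]$. Let $M^\pm(x)\sim q^\pm k(x)/x$ at infinity with $k(x)=(\log\log x)^{-1/\beta}$, and put $A_T=Tk(T)$. We use the notation of Subsection \ref{sec:rv}, where the index $1$ refers to the large jumps and $0$ to the rest.

We have $S_0(T,A_Tz)\to\bar h_\chi(z)$, with $\chi$ as before Theorem \ref{thm:rv}. Since $h_0(x)\le Cx^{-2}$, also $F_0(T,A_Tz)=O(k(T)^{-2}/\log T)\to0$. So part $0$ converges to $Z_{0,\beta}$.

Next, $S_1(T,A_Tz)=O(|\log k(T)|/\log\log T)\to0$, and
\[
\frac{A\rho_1^\pm(A)}{k(A)}=\int\frac{A\xi M_1^\pm(A\xi)}{k(A)}\pi(d\xi)\to q^\pm,\qquad A\to\infty .
\]
Indeed, the integrand is bounded on $\{A\xi\ge e^{\sqrt{\log A}}\}$ and tends to $q^\pm$ pointwise, and the remaining $\xi$ contribute $O(k(A)^{-1}/\sqrt{\log A})$. The relations for $R_1^\pm$ and $F_1$ in \eqref{big} hold with $p=1$, by the same proof. So part $1$ converges to $L_1[q^\pm]$, and the scaling limit of $X^*$ is $Z_{0,\beta}+L_1[q^\pm]$.

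\subsection{The times $1$ and $2$ are not enough}\label{ex:two}

Let $a=0$, $\mu=0$ and $\pi=C\sum_{j\ge0}2^{-j\alpha}\delta_{2^{-j}}$ with $0<\alpha<1$. With $v(u)=u-1+e^{-u}$,
\[
A_T^2:=\Var X^*(T)=bC\sum_{j\ge0}2^{j(2-\alpha)}v(2^{-j}T)=T^{2-\alpha}\Theta(\log_2T)+O(T),
\]
where the positive $1$-periodic function $\Theta$ comes from summing over all $j\in\mathbb Z$. The Mellin transform of $v$ is the Gamma function, so no Fourier coefficient of $\Theta$ vanishes, and $\Theta$ is not constant. Since $A_{2T}/A_T$ converges, so does the Gaussian vector $(X^*(T),X^*(2T))/A_T$. But $A_T$ is not regularly varying, so there is no scaling limit.

\section{Proofs}\label{sec5}

We first prove tightness. We then describe the limits of arbitrary sequences of integrated supOU processes, and finally specialize to the rescalings of one process. The letter $C$ denotes constants that may change from line to line.

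\subsection{Proof of Theorem \ref{thm:M1}}

It suffices to work on $[0,1]$. Indeed, the result on $[0,1]$ and stationarity of increments make $\{Y_n(t)\}$ tight for each $t$, and time can be rescaled. We often omit the index $n$. All bounds are uniform in $n$.

By the L\'evy--It\^o decomposition, $Y$ is the sum of three parts: a deterministic function, a centered Gaussian process $G$ with nonnegatively correlated increments, and an independent compensated Poisson sum of continuous monotone functions $g$ with $g(0)=0$. We call these functions shots and denote their intensity measure by $\nu$. The Pruitt function of $Y(t)$ is
\[
N(t,z)=z^{-2}\Var G(t)+\int\big(1\wedge z^{-2}g(t)^2\big)\nu(dg),
\]
which is nondecreasing in $t$. By (F2), $\omega(z)=\sup_nN_n(1,z)$ is finite and tends to $0$ as $z\to\infty$.

Let $k$ be an integer, let $\delta\le1/k$, and let $\Delta_j$ denote the increment over $[(j-1)\delta,j\delta]$, $j\le k$. Then $\sum_j(\Delta_jg)^2\le g(1)^2$ and $\sum_j\Var\Delta_jG\le\Var G(1)$. The variables $\Delta_jY$ have the same law. Averaging their Pruitt functions and their Gaussian variances gives
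\begin{equation}\label{key}
N(\delta,z)\le\omega(z\sqrt k),\qquad\Var G(\delta)\le\omega(1)/k .
\end{equation}

\textit{Step 1: proof of \eqref{equi}.} Remove the jumps larger than $z$ and apply Chebyshev's inequality. This gives $\PP(|Y(t)-c|>z)\le N(t,z)$ for some constant $c$. Let $m(t)$ be a median of $Y(t)$. By \eqref{key} with $k=\lfloor1/t\rfloor\ge1/(2t)$,
\begin{equation}\label{conc}
\PP\big(|Y(t)-m(t)|>3u\sqrt t\big)\le\omega(u),\qquad t\le1,
\end{equation}
whenever $\omega(u)<1/2$. Choosing $\omega(u)<1/3$ and using stationarity of increments, we get
\[
|m(s+t)-m(s)-m(t)|\le C\sqrt{s+t},\qquad s+t\le1 .
\]
The number $m^*=\sup_{t\le1}|m(t)|$ is finite by continuity of the paths. For $t\le1/2$ we have $|m(t)|\le m^*/2+C$, and for $t>1/2$ we have $|m(t)|\le|m(1)|+|m(1-t)|+C$. So $m^*$ is bounded in $n$. The inequality $|m(t)|\le|m(2t)|/2+C\sqrt t$ now gives $\sup_n|m_n(t)|\to0$ as $t\to0$. Together with \eqref{conc}, this proves \eqref{equi}.

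\textit{Step 2: small shots.} Fix $\varepsilon\in(0,1]$ and write $Y=J+W+G+D$. Here $J$ is the sum of the shots with $|g(1)|>\varepsilon$, $W$ is the fully compensated sum of the other shots, and $D$ is deterministic. The number $J^\#$ of terms in $J$ is Poisson with mean at most $\omega(\varepsilon)$.

Take $\delta=1/k$ and $I_j=[(j-1)\delta,j\delta]$. Put $v_j=\int_{|g(1)|\le\varepsilon}(\Delta_jg)^2\nu(dg)$. Then $v_j\le\omega(\sqrt k)$ and $\sum_jv_j\le\omega(1)$.

We need a maximal inequality of the kind known for associated variables \cite{NW}. Mark each small shot having $\Delta_jg\ne0$ with an independent time $\tau\in I_j$, whose distribution function is $(g(t)-g((j-1)\delta))/\Delta_jg$. The compensated sum of the terms $\Delta_jg\,\1_{\{\tau\le t\}}$ is a martingale in $t\in I_j$. Its terminal fourth moment is at most $3v_j^2+\varepsilon^2v_j$. Its conditional expectation given the unmarked shots is $W(t)-W((j-1)\delta)$. The inequalities of Jensen and Doob yield
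\begin{equation}\label{Wbound}
\sum_{j\le k}\E\sup_{t\in I_j}\big|W(t)-W((j-1)\delta)\big|^4\le C\omega(1)\big(\omega(\sqrt k)+\varepsilon^2\big).
\end{equation}

By \eqref{key} and Kolmogorov's criterion, $\{G_n\}$ is tight in $C[0,1]$. On any interval of length at most $1/k$, the increment of $W$ has variance at most $\omega(\sqrt k)$. The increment of $J$ exceeds $\eta J^\#$ in absolute value with probability at most $\omega(\eta\sqrt k)$. By \eqref{equi}, the functions $D_n=Y_n-J_n-W_n-G_n$ are therefore equicontinuous for fixed $\varepsilon$.

\textit{Step 3: large shots.} Fix $\eta,u>0$. With probability at least $1-\omega(u)$, no shot has $|g(1)|>u$. Call a shot with $|g(1)|\le u$ \textit{active} on $I_j$ if $|\Delta_jg|>\eta$, and let $\nu_j$ be the expected number of such shots. A monotone shot is active on at most $u/\eta$ intervals, so
\[
\nu_j\le\omega(\eta\sqrt k),\qquad\sum_j\nu_j\le u\,\omega(\eta)/\eta .
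\]
Consider the event that some shot is active on $I_1$ or $I_k$, or that two distinct shots are active on equal or adjacent intervals. Its probability is at most $\nu_1+\nu_k+\sum_j(\nu_j+\nu_{j+1})^2$, which tends to $0$ as $k\to\infty$. Outside the exceptional events, on each $I_j\cup I_{j+1}$ the process $J$ is a monotone function plus a function with oscillation at most $2\eta J^\#$. Its oscillation on $I_1$ and on $I_k$ is at most $\eta J^\#$, and $\sup|J|\le uJ^\#$.

\textit{Step 4: conclusion.} Let $w(x,\delta)$ be the largest of the following: the oscillation of $x$ on $[0,\delta]$, its oscillation on $[1-\delta,1]$, and the supremum of the distance from $x(t)$ to the segment with endpoints $x(t_1),x(t_2)$ over $t_1<t<t_2\le t_1+\delta$. By \cite[Theorem 12.12.3]{Whitt}, $\{Y_n\}$ is tight in $M_1$ if $\sup|Y_n|$ is tight and $w(Y_n,\delta)\to0$ in probability as $\delta\to0$, uniformly in $n$.

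Outside the exceptional events, $w(Y,1/k)$ is at most $2\eta J^\#$ plus twice the largest oscillation of $W+G+D$ on an interval $I_j$. Choose $\varepsilon$ small, then $\eta$ small and $u$ large, and then $k$ large. Both requirements follow from Steps 2 and 3.

Finally, \eqref{equi} and a diagonal argument over rational times give the subsequences. Convergence in $M_1$ implies convergence of finite dimensional distributions outside a countable set of interior times. With \eqref{equi} and right continuity, this identifies every $M_1$ limit point. \qed

\medskip

We record a consequence for any limit $Y$ in Theorem \ref{thm:M1}. It is stochastically continuous and has stationary increments, and the Pruitt function of $Y(t)$ is nondecreasing in $t$. Hence
\begin{equation}\label{degen}
\text{if $Y(t)$ is degenerate for one $t>0$, then $Y$ is a deterministic linear function.}
\end{equation}

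\subsection{Sequences of integrated supOU processes}

For a step function $\varphi=\sum_j\zeta_j\1_{(0,t_j]}$ let $\Psi(\varphi)=\log\E\exp(i\sum_j\zeta_jY(t_j))$, and put $\varphi_r(s)=\int_s^\infty\varphi(u)e^{-r(u-s)}du$. Take $Y=X^*$. Apply Fubini's theorem, pathwise for the large jumps (Lemma \ref{lem:exist}) and in $L^2$ for the rest. The cumulant formula for stochastic integrals \cite{RR} then gives
\begin{equation}\label{cum}
\Psi(\varphi)=\int\Big\{\bar\chi(\varphi_r(0))+r\int_0^\infty\chi(\varphi_r(s))ds\Big\}\Pi(dr)
\end{equation}
with $(\chi,\Pi)=(\kappa,\pi)$. The formula also makes sense for measures on $[0,\infty)$. For stable $\chi$ and $\Pi([0,r])=r^\alpha$, $r>0$, it describes $Z_{\alpha,\beta}$.

We may multiply $\chi$ and divide $\Pi$ by the same constant. Call the pair \textit{normalized} if $\bar h_\chi(1)=1$. The process $X^*(T\cdot)/A$ is an integrated supOU process, and its normalized pair is
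\begin{equation}\label{pair}
\chi_T(\zeta)=\frac{\kappa(\zeta T/A)}{\bar h(A/T)},\qquad\Pi_T([0,r])=\bar h(A/T)\,\pi\big((0,r/T]\big).
\end{equation}
For a general pair and $K\ge1$ define
\begin{gather*}
S(z)=\Pi([0,1])\bar h_\chi(z),\qquad P_K(z)=\int_{r>K}\bar h_\chi(rz)\Pi(dr),\\
F(z)=\int_{r>1}rh_\chi(rz)\Pi(dr),\qquad R^\pm(z)=\int_{r>1}rM^\pm_\chi(rz)\Pi(dr),
\end{gather*}
and $Q=S+F+P_1$. For the pair \eqref{pair}, $S(z)=S(T,Az)$, and likewise for $F$ and $R^\pm$. We define $Q(T,Az)$ in the same way.

Let $e_r(t)=\int_0^te^{-ru}du$. By \eqref{cum}, the Pruitt function of $Y(1)$ is
\[
N(1,z)=\int\Big\{\bar h_\chi\big(z/e_r(1)\big)+r\int_0^1h_\chi\big(z/e_r(s)\big)ds\Big\}\Pi(dr).
\]
The quantity $(1\vee r)e_r(s)$ is at most $1$ for $s\le1$ and at least $1/3$ for $s\ge1/2$. Hence
\begin{equation}\label{size}
Q(z)/18\le N(1,z)\le3Q(z).
\end{equation}

To remove drifts we use
\[
\chi[x,y]=\chi(x+y)-\chi(x)-\chi(y)=-b_\chi xy+\int(e^{ixu}-1)(e^{iyu}-1)\mu_\chi(du),
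\]
and we define $\Psi[\varphi,\varphi']$ similarly. Two cumulant functions on $\R^m$ with the same bracket differ by a continuous additive function, and hence by a drift. If $|x|,|y|,|x'|,|y'|\le1/z$ and $|x-x'|,|y-y'|\le1/z'$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{br}
|\chi[x,y]|\le4h_\chi(z),\qquad|\chi[x,y]-\chi[x',y']|\le8\sqrt{h_\chi(z)h_\chi(z')} .
\end{equation}
For fixed step functions $\varphi,\varphi'$ put
\[
\Phi_\chi(r)=\bar\chi[\varphi_r(0),\varphi'_r(0)]+r\int_0^\infty\chi[\varphi_r(s),\varphi'_r(s)]ds .
\]

\begin{lemma}\label{lem:seq}
Let $Y_n$ be integrated supOU processes minus linear functions, with normalized pairs $(\chi_n,\Pi_n)$. Suppose that $Y_n\to Y$ in finite dimensional distributions. Then there are a cumulant function $\psi$ and a normalized pair $(\chi,\Pi)$, with $\Pi$ locally finite on $[0,\infty)$ and $Q<\infty$, such that:
\begin{enumerate}[(i)]
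\item $\Pi_n\to\Pi$ vaguely on $[0,\infty)$. If $\Pi\ne0$, then $\chi_n\Rightarrow\chi$ and $\bar\chi_n\Rightarrow\bar\chi$.
\item If $\Pi(\{1\})=0$, then $S_n\to S$ and $F_n\to h_\psi+F$ pointwise, and $R_n^\pm\to M_\psi^\pm+R^\pm$ at continuity points.
\item $\Psi[\varphi,\varphi']=\int_0^\infty\psi[\varphi(s),\varphi'(s)]ds+\int\Phi_\chi(r)\Pi(dr)$.
\item The triple $(\psi,\chi,\Pi)$ in (iii) is determined by the law of $(Y(1),Y(2),Y(3))$ together with the Gaussian variances of $Y(t)$, $t>0$. Conversely, it determines the law of $Y$ up to a linear drift.
\end{enumerate}
Here $\psi$ and $\chi$ are taken modulo drift, and $\chi$ is ignored if $\Pi=0$.
\end{lemma}

\begin{proof}
Once (iv) is proved, it is enough to obtain (i)--(iii) along a subsequence of any given subsequence. By (F2) and \eqref{size}, $\omega(z)=\sup_nQ_n(z)$ is finite and tends to $0$ as $z\to\infty$.

(i) For $K\ge1$ we have $\Pi_n([0,K])\bar h_{\chi_n}(Kz)\le\omega(z)$. Taking $z=1/K$ bounds $\Pi_n([0,K])$, so we may assume that $\Pi_n\to\Pi$. If $\Pi\ne0$, the same inequality shows that $\sup_n\bar h_{\chi_n}(z)\to0$ as $z\to\infty$. By \eqref{hbar} and (F2) we may then assume that $\chi_n\Rightarrow\chi$. Now
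\[
\bar h_{\chi_n}(z)=\int_1^uh_{\chi_n}(vz)\frac{dv}{v}+\bar h_{\chi_n}(uz),
\]
and the L\'evy tails of $\bar\chi_n$ satisfy the analogous identity. The last term is uniformly small for large $u$. So $\bar\chi_n\Rightarrow\bar\chi$ and $\bar h_\chi(1)=1$. Fatou's lemma gives $Q<\infty$.

(ii) Let $\eta_n^K(\zeta)=\int_{r>K}r\chi_n(\zeta/r)\Pi_n(dr)$, which is a cumulant function by \eqref{standing}. For $K=1$ its Pruitt function is $F_n$ and its tails are $R_n^\pm$. Let $K$ run through a sequence of non-atoms of $\Pi$ tending to infinity. By (F2) we may assume that $\eta_n^K\Rightarrow\eta^K$ for each such $K$. For $K<K'$, (i) gives
\[
\eta^K=\eta^{K'}+\int_{(K,K']}r\chi(\cdot/r)\Pi(dr)\quad\text{modulo drift.}
\]
This also holds if $\Pi=0$, because $\bar h_{\chi_n}(1)=1$. So the Gaussian variances and L\'evy measures of $\eta^K$ decrease, as $K\to\infty$, to those of some $\psi$. If $\Pi(\{1\})=0$ we may include $K=1$ in the sequence, and (ii) follows from (i) and (F1).

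(iii) By \eqref{cum}, $\Psi_n[\varphi,\varphi']=\int\Phi_{\chi_n}d\Pi_n$. On $[0,K]$ the functions $\Phi_{\chi_n}$ are uniformly bounded, and if $\Pi\ne0$ they converge uniformly to the continuous function $\Phi_\chi$. So $\int_{[0,K]}\Phi_{\chi_n}d\Pi_n\to\int_{[0,K]}\Phi_\chi d\Pi$. The integral $\int\Phi_\chi d\Pi$ converges absolutely by \eqref{br}, as $Q<\infty$. Since $\eta_n^K\Rightarrow\eta^K$ and $\eta^K\Rightarrow\psi$, it remains to show that
\[
E_{n,K}=\int_{r>K}\Phi_{\chi_n}d\Pi_n-\int_0^\infty\eta_n^K[\varphi(s),\varphi'(s)]ds
\]
tends to $0$ as $K\to\infty$, uniformly in $n$.

Let $|\varphi|,|\varphi'|\le1/z$. By \eqref{br} and \eqref{hbar}, the $\bar\chi_n$ term contributes at most
\[
4P_{K,n}(z)\le4\omega(Kz)+4\omega(z)K^{-1}\log K .
\]
If $\varphi$ is constant on $[s,s+K^{-1/2}]$ and $r>K$, then $|\varphi_r(s)-\varphi(s)/r|\le2e^{-\sqrt K}/(rz)$, and the same holds for $\varphi'$. The remaining $s$ form a set of measure $O(K^{-1/2})$, and all integrands vanish for large $s$. By \eqref{br} and the Cauchy--Schwarz inequality, the rest of $E_{n,K}$ is at most
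\[
C\sqrt{\omega(z)\,\omega\big(ze^{\sqrt K}/2\big)}+CK^{-1/2}\omega(z)
\]
in absolute value. Both bounds tend to $0$.

(iv) Formula (iii) identifies the Gaussian part and the L\'evy measure of each finite dimensional distribution. So it determines $Y$ up to a deterministic function. That function is linear, by stationarity of increments and stochastic continuity.

For the other direction, note first that the Gaussian variance of $Y(t)$ is
\[
b_\psi t+b_\chi\int\int_0^te_r(s)ds\,\Pi(dr).
\]
Its second derivative is $b_\chi\int e^{-rt}\Pi(dr)$, which determines $b_\chi\Pi$.

Next consider the L\'evy measure of $(Y(1),Y(2)-Y(1),Y(3)-Y(2))$ on the set
\[
\mathcal C=\{y\in\R^3:\ y_1y_3=y_2^2\ne0\}.
\]
The part coming from $\psi$ lives on the coordinate axes. In the part coming from the $ds$-integral in $\Phi_\chi$, the points with $s\ge1$ have $y_1=0$. The points with $0<s<1$ have $y_3=e^{-r}y_2$ and
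\[
\frac{y_1}{y_2}=\frac{e^{r(1-s)}e_r(1-s)}{e_r(1)}<e^r .
\]
So these parts do not charge $\mathcal C$. The remaining part is the image of $\Pi\times\mu_{\bar\chi}$ under the injective map $(r,v)\mapsto ve_r(1)(1,e^{-r},e^{-2r})$ into $\mathcal C$. Hence $\Pi\times\mu_{\bar\chi}$ is determined.

Since $b_\chi/2+\int(1\wedge v^2)\mu_{\bar\chi}(dv)=1$, we recover $\Pi$. If $\Pi\ne0$, we then recover $\bar\chi$ and $\chi$. The law of $Y(1)$ finally gives $\psi$.
\end{proof}

A change of variables in (iii) shows that, before normalization, the triple of $\lambda^{-H}Y(\lambda\cdot)$ is
\begin{equation}\label{scaled}
\big(\lambda\psi(\lambda^{-H}\cdot),\ \chi(\lambda^{1-H}\cdot),\ \Pi(\lambda^{-1}\cdot)\big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

It is clear that (b) implies (a).

\medskip
\textit{Step 1: (a) implies convergence of $Y_T$.} By Theorem \ref{thm:M1}, every sequence tending to infinity has a subsequence $T_n$ along which $Y_T$ converges to some $Y$. By \eqref{degen}, every $Y(t)$, $t>0$, is nondegenerate. The variable $Y_T(t)$ equals $(A_{Tt}/A_T)Y_{Tt}(1)$ plus a constant. By convergence of types, $A_{T_nt}/A_{T_n}\to u(t)\in(0,\infty)$, and $Y(t)$ is distributed as a shift of $u(t)Y(1)$. Stochastic continuity makes $u$ continuous, with $u(0+)=0$.

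For $j=2,3$ the law of $Y(j)$ does not depend on the subsequence. So $A_{jT}/A_T$ has a limit $u_j$ as $T\to\infty$, and $u(jt)=u_ju(t)$. Let $H=\log_2u_2$. The function $u(t)t^{-H}$ is invariant under $t\mapsto2t$, hence bounded away from $0$ and $\infty$. The map $t\mapsto3t$ multiplies it by a constant, which must therefore be $1$. As $\log3/\log2$ is irrational, $u(t)=t^H$, and $H>0$.

Thus the Gaussian variance of $Y(t)$ is $t^{2H}$ times that of $Y(1)$, for every subsequence. By Lemma \ref{lem:seq}(iv), all subsequential limits agree up to a linear drift, and the law of $Y(1)$ fixes the drift. So $Y_T$ converges in finite dimensional distributions, and in $M_1$ by Theorem \ref{thm:M1}.

\medskip
\textit{Step 2: (b) implies (c).} Let $(\psi,\chi,\Pi)$ be the triple of $Y$. Since $A_{\lambda T}/A_T\to\lambda^H$, the processes $Y$ and $\lambda^{-H}Y(\lambda\cdot)$ agree in law up to a linear drift. By \eqref{scaled} and uniqueness, $\psi$ is either degenerate or stable with index $p=1/H$. Also $\Pi(\lambda^{-1}\cdot)$ is a multiple of $\Pi$ for each $\lambda$. Hence $\Pi([0,r])=\sigma r^\alpha$, $r>0$, for some $\sigma,\alpha\ge0$.

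Suppose that $\sigma>0$ and put $x_T=A_T/T$. By \eqref{pair} and Lemma \ref{lem:seq}(i),
\begin{equation}\label{slow}
\bar h(x_T)\,\pi\big((0,r/T]\big)\to\sigma r^\alpha,\qquad r>0 .
\end{equation}
This gives \eqref{rvpi}. It also gives $x_T\to0$, and $\bar h(x_{n+1})/\bar h(x_n)\to1$ along the integers. At a continuity point $z$ of $M_\chi$,
\[
\frac{h(x_nz)}{\bar h(x_n)}\to h_\chi(z)>0,\qquad\frac{M^\pm(x_nz)}{\bar h(x_n)}\to M_\chi^\pm(z).
\]
Every small $x$ lies in some interval $(x_{n+1}z,x_nz]$ with $n$ large. By monotonicity, $M^\pm(x)/h(x)$ has a limit $w^\pm$ as $x\to0$. By \eqref{ode}, $h$ is regularly varying at zero with index $-\beta=-2(1-w^+-w^-)$. So $h_\chi$ is a multiple of $z^{-\beta}$, and $\beta>0$ because $h_\chi(\infty)=0$. This proves \eqref{rvmu}. The normalization gives
\begin{equation}\label{chi}
h_\chi(z)=\beta z^{-\beta},\qquad M^\pm_\chi(z)=\beta w^\pm z^{-\beta}.
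\end{equation}
From \eqref{slow} we get $H=1-\alpha/\beta$. Finiteness of $F(1)=\beta\int_{r>1}r^{1-\beta}\Pi(dr)$ forces $\alpha=0$ or $\beta>1+\alpha$, and then
\begin{equation}\label{SFR}
S(z)=\sigma z^{-\beta},\qquad F(z)=\sigma\vartheta z^{-\beta},\qquad R^\pm(z)=\sigma\vartheta w^\pm z^{-\beta}.
\end{equation}
If $\sigma=0$, these three functions vanish.

In both cases, Lemma \ref{lem:seq}(ii) shows that $(S+F)(T,A_Tz)$ converges to a function of $z$ that decreases strictly and continuously from $\infty$ to $0$. So $a_T/A_T$ has a finite positive limit, and we may assume that $A_T=a_T$. Lemma \ref{lem:seq}(ii) at $z=1$ now gives the limits in (c). It also gives \eqref{psi}, where the terms containing $\sigma$ are absent if $\sigma=0$. In that case $d^++d^-=1-p/2<1$. This proves (c). The descriptions (I) and (II) follow from Lemma \ref{lem:seq}(iii),(iv) and \eqref{cum}.

\medskip
\textit{Step 3: under (c), $a_{\lambda T}/a_T\to\lambda^H$ for some $H>0$.} From now on $A=a_T$ in \eqref{pair}.

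Assume (c2). Then \eqref{slow} holds with $x_T=a_T/T$, so $x_T\to0$. By \eqref{rvmu}, $\chi_T\Rightarrow\chi$ with $\chi$ as in \eqref{chi}, and $x_{\lambda T}/x_T\to\lambda^{-\alpha/\beta}$. Since $F(T,a_T)\le1$, Fatou's lemma forces $\alpha=0$ or $\beta>1+\alpha$. So $H=1-\alpha/\beta>0$.

Assume (c1), and put $d=d^++d^-$ and $p=2(1-d)$. For $\lambda\ge1$, the definitions and \eqref{hbar} give
\begin{equation}\label{lin}
0\le F(\lambda T,A)-\lambda F(T,A)\le2\lambda^3S(T,A),\qquad S(\lambda T,A)\le\lambda^2S(T,A).
\end{equation}
The first relation also holds with $R$ in place of $F$. Since $F(T,a_T)\to1$, for each $\lambda>1$ we have $a_{\lambda T}\ge a_T$ for large $T$. It follows that, for $K>1$,
\[
\Pi_T([0,K])\le K^2S(T/K,a_{T/K})\to0,
\]
so $\Pi_T\to0$. It also follows that $S(T,a_{\lambda T})\to0$, and hence $R(T,a_{\lambda T})\to d/\lambda$ for $\lambda\ge1$.

Fix $z\ge1$. We claim that
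\begin{equation}\label{ratio}
R(T,a_Tz)/F(T,a_Tz)\to d .
\end{equation}
Consider a sequence along which $F(T,a_Tz)\to f$, where necessarily $f\in[z^{-2},1]$. By \eqref{lin}, $(S+F)(\lambda T,a_Tz)\to\lambda f$. If $\lambda>1/f$, then eventually $a_{\lambda T}\ge a_Tz$, so $\liminf R(T,a_Tz)\ge d/\lambda$. If $\lambda=1$ or $1<\lambda<1/f$, then eventually $a_{\lambda T}\le a_Tz$, so $\limsup R(T,a_Tz)\le d/\lambda$. Hence $R(T,a_Tz)\to df$, which proves \eqref{ratio}.

The pair $F(T,\cdot),R(T,\cdot)$ satisfies the differential equation in \eqref{ode}, and $R\le F$. By bounded convergence,
\[
\log\frac{F(T,a_Tz)}{F(T,a_T)}=-2\int_1^z\Big(1-\frac{R(T,a_Tv)}{F(T,a_Tv)}\Big)\frac{dv}{v}\to-p\log z .
\]
So $(S+F)(\lambda T,a_Tz)\to\lambda z^{-p}$ for $\lambda,z\ge1$, and $a_{\lambda T}/a_T\to\lambda^{1/p}$.

\medskip
\textit{Step 4: (c) implies (b).} By Step 3, there is $C_0>1$ with $a_{2T}\le C_0a_T$ for all large $T$. The first inequality in \eqref{lin} needs no hypothesis, and it gives
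\[
F(T,C_0^ja_T)\le F(T,a_{2^jT})\le2^{-j}F(2^jT,a_{2^jT})\le2^{-j}.
\]
So $F(T,a_Tz)\le Cz^{-\delta}$ for $z\ge1$ and some $\delta>0$. The same bound holds for $P_1$, because $P_1(z)\le\int_1^\infty F(uz)du/u$. Also $S(T,a_Tz)$ tends to $0$ under (c1) and to $\sigma z^{-\beta}$ under (c2). Let $A_T=a_T$ and let $c_T$ be a median of $X^*(T)$. By \eqref{size} and (F2), $Y_T(1)$ is tight along every sequence tending to infinity.

By Theorem \ref{thm:M1}, it remains to show that all subsequential limits $Y=\lim Y_{T_n}$ have the same law. Step 3 identifies the pair $(\chi,\Pi)$ of $Y$. After recentering, $Y_{\lambda T_n}$ converges to $\lambda^{-H}Y(\lambda\cdot)$. This process has the same pair, again by Step 3, and its first component is $\lambda\psi(\lambda^{-H}\cdot)$ by \eqref{scaled}. Apply Lemma \ref{lem:seq}(ii) to this sequence at $z=1$. With (c) and \eqref{SFR} we obtain
\[
\lambda h_\psi(\lambda^H)=1-\sigma(1+\vartheta),\qquad\lambda M_\psi^\pm(\lambda^H)=d^\pm-\sigma\vartheta w^\pm
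\]
for all but countably many $\lambda>0$. Under (c1) the terms containing $\sigma$ are absent.

These equations determine $\psi$ and show that it is stable or degenerate. So $Y$ is determined up to a linear drift. Moreover $Y(1)$ is a nondegenerate sum of at most two independent stable variables. Such a sum has a unique median. That median must be $0$, which fixes the drift.

\medskip
\textit{Step 5: all the limits occur.} For $L_p$, take $\pi=\delta_1$ and $\kappa=\psi$. For $\alpha>0$, use Theorem \ref{thm:rv}(III), and Theorem \ref{thm:rv}(IV) with $k=\ell=1$ and arbitrary $q^\pm$, $c^\pm$ or $b$. For $\alpha=0$, use Subsection \ref{ex:line}, with or without the large jumps. These arguments rely only on Steps 1--4. \qed

\subsection{Proof of Theorem \ref{thm:rv}}\label{sec:rv}

The five cases partition the parameter space, because $\beta>1+\alpha$ is equivalent to $1-\alpha/\beta>1/(1+\alpha)$. Condition \eqref{tails} implies \eqref{standing}. We use Karamata's theorem and Potter's bounds \cite[Sections 1.5--1.6]{BGT} freely.

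Write $X=X_0+X_1$ with independent parts, where $X_1$ is generated by the restriction $\mu_1$ of $\mu$ to $\{|x|>1\}$. The subscripts $0$ and $1$ now refer to these parts. The functions $S,F,R^\pm$ are sums of the corresponding functions of the parts. Put $p=\min(\gamma,1+\alpha)<2$.

\medskip
\textit{A power bound.} We have $\bar h_0(x)\le Cx^{-v}$ for all $x>0$ if $v\in[\beta\vee1,2]$, and $\bar h_1(x)\le Cx^{-v}$ if $1\le v<\gamma$. For such $v$,
\begin{equation}\label{power}
Q_i(T,A)\le CTA^{-v}\int(\xi\vee T^{-1})^{1-v}\pi(d\xi)=A^{-v}T^{\max(1,v-\alpha)+o(1)} .
\end{equation}
If $Q_i(T,A_T)\to0$, then part $i$, centered at its median, has limit $0$. This follows from \eqref{size}, Theorem \ref{thm:M1} and \eqref{degen}.

\medskip
\textit{Large jumps.} Let $m(u)=\int_{(0,u)}\xi\pi(d\xi)$. Then $m(u)\le u$, and $m(u)\sim\frac{\alpha}{1+\alpha}\ell(1/u)u^{1+\alpha}$ as $u\to0$. Put
\[
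\rho_i^\pm(A)=\int\xi M_i^\pm(A\xi)\pi(d\xi)=\int_{\pm x>0}m(|x|/A)\mu_i(dx).
\]
Potter's bounds and dominated convergence, applied to the first and the second integral respectively, give as $A\to\infty$
\begin{align}
\rho_1^\pm(A)&\sim q^\pm k(A)A^{-\gamma}\int\xi^{1-\gamma}\pi(d\xi)&&\text{if }\gamma<1+\alpha,\label{r1}\\
\rho_1^\pm(A)&\sim m(1/A)\int_{\pm x>0}|x|^{1+\alpha}\mu_1(dx)&&\text{if }\gamma>1+\alpha.\label{r2}
\end{align}

Let $\gamma=1+\alpha$. The part of $\rho_1$ with $\xi>1$ behaves as in \eqref{r1}, or vanishes. The part with $\xi\le1$ is a multiple of the tail of a product of two independent positive variables, each having a regularly varying tail of index $-\gamma$. Such a product has a regularly varying tail of index $-\gamma$ \cite{EG}. If $k$ and $\ell$ are constant, then
\begin{equation}\label{r3}
\rho_1^\pm(A)\sim\alpha\ell kq^\pm A^{-\gamma}\log A .
\end{equation}
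Indeed, for fixed $K$ the rates outside $(K/A,1]$ contribute $O(A^{-\gamma})$, while $\int_{(K/A,1]}\xi^{-\alpha}\pi(d\xi)\sim\alpha\ell\log A$.

Thus $\rho_1$ is always regularly varying with index $-p$. Extending the integrals that define $F_1$ and $R_1^\pm$ to all $\xi>0$ changes them by at most $\mu_1(\R)\pi((0,1/T])$. For $A\ge1$ we have $S_1(T,A)\le C\pi((0,1/T])\log T$. By \eqref{ode} and Karamata's theorem, as $T,A\to\infty$,
\begin{equation}\label{big}
S_1=o(1),\qquad R_1^\pm=T\rho_1^\pm(A)+o(1),\qquad F_1=\frac{2+o(1)}{2-p}\,T\rho_1(A)+o(1).
\end{equation}
If $\gamma<1+\alpha$, Remark \ref{rem:use} now shows that part $1$ converges to $L_\gamma$ under $U_T$.

\medskip
\textit{Part $0$ when $\beta>1+\alpha$.} Let $\chi$ be as defined before Theorem \ref{thm:rv}. At zero, $h_0\sim h_\chi$ and $M_0^\pm=(w^\pm+o(1))h_\chi$, and $h_0\le Ch_\chi$ everywhere. Also $\pi((0,1/T])(T/B_T)^\beta\to1$, and for $K\ge1$
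\[
\frac{1}{\pi((0,1/T])}\int_{\xi>K/T}(T\xi)^{1-\beta}\pi(d\xi)\to\frac{\alpha K^{1+\alpha-\beta}}{\beta-1-\alpha}.
\]
The right side tends to $0$ as $K\to\infty$. So at $(T,B_Tz)$ the functions $S_0,F_0,R_0^\pm$ tend to $\bar h_\chi(z),\vartheta\bar h_\chi(z),\vartheta w^\pm\bar h_\chi(z)$. By Remark \ref{rem:use}, part $0$ converges to $Z_{\alpha,\beta}$ under $B_T$.

\medskip
\textit{Cases (I), (III) and (IV).} In case (I), part $0$ is negligible by \eqref{power}. Take $v=\beta$ if $\beta\ge1+\alpha$, and $v=\min(2,1+\alpha)$ otherwise. In case (III) we have $1/p<1-\alpha/\beta$, and part $1$ is negligible by \eqref{power} with $v$ slightly below $p$.

In case (IV) we have $\gamma<1+\alpha<\beta$. Along any sequence on which $U_T/(U_T+B_T)\to\theta$, the limit under $U_T+B_T$ is $\theta L_\gamma+(1-\theta)Z_{\alpha,\beta}$. Since $\gamma\ne\beta$, distinct values of $\theta$ give laws of distinct types at time $1$. By convergence of types, a scaling limit exists exactly when $\theta$ is unique. In all three cases Theorem \ref{thm:M1} gives $M_1$ convergence.

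\medskip
\textit{Cases (II) and (V).} Here $\beta\le p=1+\alpha<2$, so $b=0$. By \eqref{power} and \eqref{big}, $a_T=T^{1/p+o(1)}$. Let $A$ be any function of $T$ of this form.

Suppose that $\beta<p$, and fix $v\in(\beta\vee1,p)$. Then \eqref{r2} holds for part $0$, by the same proof. Moreover
\[
S_0(T,A)+T\int_{(0,1/T]}\xi h_0(A\xi)\pi(d\xi)\le A^{-v}T^{v-\alpha+o(1)}\to0 .
\]
So \eqref{big} holds for part $0$ as well. With Remark \ref{rem:use}, this proves (II).

Suppose that $\beta=p$, and put
\[
I=TA^{-p}\int_{(1/T,1/A]}\xi^{-\alpha}\pi(d\xi).
\]
For fixed $K>1$, the integrals of $\xi^{-\alpha}$ over $(1/T,K/T]$ and over $(1/(KA),1/A]$ are asymptotic to $\alpha\ell(T)\log K$ and $\alpha\ell(A)\log K$. Since $T/A\to\infty$, it follows that $TA^{-p}(\ell(T)+\ell(A))=o(I)$.

Now $S_0=O(TA^{-p}\ell(T))$. The rates $\xi>1/(KA)$ contribute $O(TA^{-p}\ell(A))$ to $F_0$, because $h_0(x)\le Cx^{-2}$. For the other rates we use \eqref{small}, and then let $K\to\infty$. This gives
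\begin{equation}\label{crit}
S_0=o(I),\qquad R_0^\pm=(c^\pm+o(1))I,\qquad F_0=\frac{2+o(1)}{2-p}(c^++c^-)I .
\end{equation}

In case (V) we therefore always have $S(T,a_T)\to0$ and $R(T,a_T)\to1-p/2$. So condition (c) of Theorem \ref{thm:main} reduces to convergence of $R^+(T,a_T)$. This is automatic for symmetric or one-sided $\mu$. It also holds if $\gamma>p$, since then $\beta=p$ and $T\rho_1(A)=o(I)$ by \eqref{r2}.

Finally let $k$ and $\ell$ be constant and $A=(T\log T)^{1/p}z$. If $\beta=p$, then
\[
I\sim\alpha\ell\,TA^{-p}\log(T/A)\to\alpha^2\ell z^{-p}/p .
\]
If $\gamma=p$, then $T\rho_1^\pm(A)\to\alpha\ell kq^\pm z^{-p}/p$ by \eqref{r3}. A part whose exponent differs from $p$ has $T\rho_i(A)=O(1/\log T)$. Remark \ref{rem:use} gives the stated limit. \qed

\subsection{Existence of the integrated process}

After the substitution $s\mapsto\xi s$, the process $X_1$ is a Poisson sum of functions
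\[
f(t)=xe^{-\xi(t-s)}\1_{\{t\ge s\}},
\]
with intensity $\nu=\xi\pi(d\xi)\,ds\,\mu_1(dx)$. Write $\|f\|=\int_0^1|f(t)|dt$.

\begin{lemma}\label{lem:exist}
Assume the first condition in \eqref{standing}. Then the second condition is equivalent to $\sum_i\|f_i\|<\infty$ a.s., and also to a.s.\ local integrability of a measurable version of $X$.
\end{lemma}

\begin{proof}
The process $X_0$ has finite variance, so it is locally integrable. The sum $\sum_i\|f_i\|$ is a.s.\ finite if and only if $\int(1\wedge\|f\|)d\nu<\infty$. The region $s\le0$ contributes at most $\int(1+\log|x|)\mu_1(dx)$ to this integral. For the region $0<s<1$, note that $\xi\int_0^1(1\wedge|x|e_\xi(u))du$ is comparable to $\xi\wedge|x|$ when $|x|>1$. This proves the first equivalence, and $\sum_i\|f_i\|<\infty$ implies that $X$ is integrable on $[0,1]$.

Conversely, let $X_1$ be a.s.\ integrable on $[0,1]$. Split $|f|=f^\flat+f^\sharp$, where $f^\sharp=|f|\1_{\{|f|>1\}}$. Then $\E\sum_if_i^\flat(t)=\mu_1(\R)$ for every $t$. The number $n(t)$ of indices with $f_i^\sharp(t)>0$ is Poisson with mean $\int\log|x|\,\mu_1(dx)$. When $n(t)=1$ we have $\sum_if_i^\sharp(t)\le|X_1(t)|+\sum_if_i^\flat(t)$. Hence
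\[
\Xi=\sum_i\frac{1}{1\vee\|f_i^\sharp\|}\int_0^1f_i^\sharp(t)\1_{\{n(t)=1\}}dt<\infty\quad\text{a.s.}
\]
Since $\PP(n(t)=0)$ is a positive constant, $c=\inf_t\E[\1_{\{n(t)=0\}}e^{-\Xi}]$ is positive. Adding one point to the Poisson process raises $\Xi$ by at most $1$. The Mecke formula therefore gives
\[
1\ge\E[\Xi e^{-\Xi}]\ge ce^{-1}\int(1\wedge\|f^\sharp\|)d\nu .
\]
So $\sum_i\|f_i^\sharp\|$ is a.s.\ finite, and hence so is $\sum_i\|f_i\|$.
\end{proof}

\end{document}
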